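\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.60in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Proof of the Bernstein--Breiner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that a properly immersed minimal surface spanning a slab of width $2T$ in $\R^3$ has area at least $\pi\sinh(2\beta)\,T^2$, where $\beta\tanh\beta=1$, whatever its topology. Only the symmetric marginally stable piece of a catenoid attains this value, as Bernstein and Breiner conjectured. The argument combines the stability inequality with a comparison for ordinary differential equations resembling one in Suragan's proof of the ovals conjecture.
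\end{abstract}
\maketitle

\section{Introduction and the main result}

Write points of $\R^3$ as $(X,z)$ with $X\in\R^2$, and let $\Omega_T=\{\abs z<T\}$. By a \emph{minimal surface spanning} $\Omega_T$ we mean the image $\Sigma$ of a minimal immersion $M\to\Omega_T$ which is proper as a map into $\Omega_T$, where $M$ is a nonempty surface without boundary. Its area $\abs\Sigma=\mathcal H^2(\Sigma)$ is counted without multiplicity. The surface may be disconnected, nonorientable or of infinite genus, and no regularity is required at the two boundary planes.

The catenoid $\abs X=\cosh z$ has area $2\pi(T+\sinh T\cosh T)$ in $\Omega_T$. The derivative of $(T+\sinh T\cosh T)/T^2$ has the sign of $T\tanh T-1$. Hence
\begin{equation}\label{eq:Lambda}
 \Lambda:=\min_{T>0}\frac{T+\sinh T\cosh T}{T^2}=\sinh\beta\cosh\beta=2.7313\ldots,
\end{equation}
and the minimum is attained only at the positive root $\beta=1.1996\ldots$ of $\beta\tanh\beta=1$. The corresponding piece, rescaled to fit $\Omega_T$, is
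\[
 \mathcal C_T=\Big\{(X,z)\in\Omega_T:\ \abs X=\frac T\beta\cosh\frac{\beta z}T\Big\}.
\]
It is marginally stable and has area $2\pi\Lambda T^2$.

Bernstein and Breiner \cite[Conjecture~1.2]{BB} conjectured that $\mathcal C_T$ has the least area among all minimal surfaces spanning the slab. (We read their spanning condition as properness, as is done in \cite{Mat}.) Minimality of the competitors is essential, since thin cylinders have arbitrarily small area. Nor is $\mathcal C_T$ area minimizing for its own boundary, so the conjecture is not a statement about Plateau's problem.

\begin{theorem}\label{thm:main}
Every minimal surface $\Sigma$ spanning $\Omega_T$ satisfies
\begin{equation}\label{eq:main}
 \abs\Sigma\geq2\pi\Lambda T^2=\pi\sinh(2\beta)\,T^2.
\end{equation}
The two sides are equal exactly when $\Sigma$ is a horizontal translate of $\mathcal C_T$.
\end{theorem}

For embedded annuli this is \cite[Theorem~1.1]{BB}. The proof there rests on the Osserman--Schiffer convexity inequality for the length of horizontal sections \cite{OS}, and Bernstein and Breiner point out that this convexity fails at every critical level of the height. Choe and Daniel \cite{CD} averaged the logarithm of the Gauss map over the sections. They obtained \eqref{eq:main} for compact orientable surfaces of any genus, provided that the rotation numbers of all components of all sections are positive, or all negative. This excludes figure-eight sections and, for embedded surfaces, a section with a hole. In \cite[Problem~2]{CD} they asked about annuli with figure-eight sections, and whether their hypotheses can be removed altogether. Matinpour \cite{Mat} treated figure-eight annuli with vertical flux. Theorem~\ref{thm:main} removes these hypotheses from the least-area statement. The papers \cite{BB,CD} also compare a surface with the catenoid of the same vertical flux; we make no such claim for arbitrary surfaces.

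A related question is how far apart two contours in parallel planes can be if they bound a connected minimal surface. Sharp criteria are given in \cite{OS}, in \cite[Theorem~4.1]{BB} and, by means of support functions of the sections, in recent work of Tkachev \cite{Tk}. The slab problem is also linked, through \cite[Appendix~B]{BB}, to the ovals conjecture of Benguria and Loss \cite{BL}, which Suragan \cite{S} has just proved.

Our comparison argument resembles that of \cite{S}, although no statement of that paper is used. Suragan cuts an orbit into two arcs leaving one point in opposite directions of time. On each arc the squared radius obeys a forced second order equation, and an integral along the arc is compared with that of an explicit solution by means of a positive kernel. The unknown initial velocity drops out when the two arcs are added. Here the arcs are the two halves of the slab, the squared radius is the variance of a horizontal section, the explicit solution is the catenoid, and the integral is the area. Unlike length, the variance passes through critical levels without loss.

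The closure of the sections enters through Wirtinger's inequality, as in the classical proof of the isoperimetric inequality for minimal surfaces with connected boundary \cite{Reid}. Disconnected curves are a familiar obstruction to that method (see \cite{LSY}). Our main observation is that the comparison needs connected sections only on a part of the levels (Lemma~\ref{lem:comparison}), and that a stable surface of small area always has enough of them (Theorem~\ref{thm:stable}). In the last section we pass from an arbitrary surface to a stable one without increasing area, and deduce a sharp bound for the distance between two parts of the boundary of a minimal surface.

\section{A technical lemma}\label{sec:comparison}

Fix $T>0$ and put
\[
 b(t)=\tanh t,\qquad c=\int_0^T\tanh^2(2t)\dd t=T-\tfrac12\tanh2T>0.
\]
We consider $\alpha\in L^1(-T,T)$ and $y\in W^{2,1}(-T,T)$ such that, almost everywhere,
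\begin{equation}\label{eq:system}
 y''=4\alpha-2,\qquad e:=\frac{\alpha-1-by'+b^2y}{\cosh^2t}\geq0.
\end{equation}
The model is $y=\alpha=\cosh^2t$, for which $e=0$. By itself \eqref{eq:system} does not imply that $\int\alpha$ is at least its model value, as the solutions $\alpha=\cosh^2(t/\ell)$, $y=\ell^2\alpha$ with $\ell>1$ show. We will require in addition that $y\leq\alpha$ on a sufficiently large set. Call a measurable set $G\subset(-T,T)$ \emph{thick} if either
\begin{equation}\label{eq:thick1}
 \int_G\big(1-(\abs t+c)\tanh\abs t\big)_+\dd t>\frac c2,
\end{equation}
or
\begin{equation}\label{eq:thick2}
 \int_{G\cap\{\pm t>0\}}(1-t\tanh t)_+\dd t>\frac c4\quad\text{for both choices of sign.}
\end{equation}

\begin{lemma}\label{lem:comparison}
Suppose that \eqref{eq:system} holds and that $y\leq\alpha$ on a thick set $G$. Then
\begin{equation}\label{eq:comparison}
 \int_{-T}^T\alpha\dd t\geq\int_{-T}^T\cosh^2t\dd t=T+\sinh T\cosh T.
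\end{equation}
In the case of equality, $e=0$ almost everywhere and $y(0)=1$.
\end{lemma}

\begin{proof}
Introduce
\[
 D=\frac{(1+b^2)y-by'-1}{\cosh^2t},\qquad D(0)=y(0)-1.
\]
Subtracting this from the definition of $e$ gives
\begin{equation}\label{eq:eD}
 \alpha-y=(e-D)\cosh^2t.
\end{equation}
Using $b'=1-b^2$ and $y''=4\alpha-2$, we also find
\begin{align*}
 D'\cosh^2t&=2b(1-b^2)y+2b^2y'-b(4\alpha-2)-2b\big((1+b^2)y-by'-1\big)\\
 &=-4b(\alpha-1-by'+b^2y),
\end{align*}
that is,
\begin{equation}\label{eq:Dprime}
 D'=-4be.
\end{equation}

We first represent the difference of the two sides of \eqref{eq:comparison} by a positive kernel. Let $\eta=y-\cosh^2t$. By \eqref{eq:system}, \eqref{eq:eD} and the definition of $D$,
\[
 \eta''=4(\alpha-\cosh^2t)=4\eta+4(e-D)\cosh^2t,\qquad
 \eta\cosh2t-\tfrac12\eta'\sinh2t=D\cosh^4t.
\]
It follows that
\begin{equation}\label{eq:tau}
 \Big(\frac{\eta'}{\cosh2t}\Big)'
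 =\frac{4D\cosh^4t+4(e-D)\cosh^2t\cosh2t}{\cosh^22t}
 =\frac{4e}{1+b^2}-D\tanh^22t.
\end{equation}
An integration by parts and \eqref{eq:Dprime} give
\[
 \int_0^TD\tanh^22t\dd t=cD(0)-4\int_0^T\big(c-t+\tfrac12\tanh2t\big)be\dd t.
\]
Since $(1+b^2)^{-1}+\frac12b\tanh2t=1$, integration of \eqref{eq:tau} over $(0,T)$ yields
\[
 \frac{\eta'(T)}{\cosh2T}=y'(0)+4\int_0^TKe\dd t-cD(0),\qquad
 K(t):=1+(c-\abs t)\tanh\abs t.
\]
Note that $K>1/2$ on $[-T,T]$, because $c-\abs t>-1/2$. For the upper half of the interval we have obtained
\[
 \int_0^T(\alpha-\cosh^2t)\dd t=\frac{\sinh^2T}2\,y'(0)
 +\cosh2T\Big(\int_0^TKe\dd t-\frac c4D(0)\Big).
\]
The reflection $t\mapsto-t$ preserves \eqref{eq:system} and $D(0)$, and reverses $y'(0)$. The initial slope therefore cancels when the two halves are added:
\begin{equation}\label{eq:kernel}
 \int_{-T}^T(\alpha-\cosh^2t)\dd t=\cosh2T\Big(\int_{-T}^TKe\dd t-\frac c2D(0)\Big).
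\end{equation}

We now bound $D(0)$ with the help of $G$. For almost every $t\in G$, \eqref{eq:eD} and \eqref{eq:Dprime} give
\begin{equation}\label{eq:onG}
 D(0)\leq e(t)+4\int_0^tb(s)e(s)\dd s.
\end{equation}
Put $m=c/2$ if \eqref{eq:thick1} holds, and $m=c/4$ otherwise. In either case the integrand in the relevant thickness condition is $W=(K-4m\abs b)_+$. This function is positive precisely on an interval $\abs t<t_1$. Multiply $W\mathbf 1_G$ by a constant in $(0,1)$ in the first case, and by one such constant on each side of the origin in the second. We obtain a function $n\geq0$, vanishing off $G$, such that
\[
 \int_{-T}^Tn\dd t=\frac c2,\qquad \int_{\{\pm t>0\}}n\dd t\leq m,
\]
with $n<W$ for $\abs t<t_1$ and $n=0$ for $\abs t\geq t_1$. Let $\mathcal N(t)=\int_t^Tn$ for $t>0$ and $\mathcal N(t)=\int_{-T}^tn$ for $t<0$. Integrating \eqref{eq:onG} against $n$ and applying Fubini's theorem, we get
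\[
 \frac c2D(0)\leq\int_{-T}^T\big(n+4\abs b\,\mathcal N\big)e\dd t.
\]
For $\abs t<t_1$ we have $n+4\abs b\,\mathcal N<W+4m\abs b=K$. For $\abs t\geq t_1$ we have $n+4\abs b\,\mathcal N=0<K$. Thus the right-hand side of \eqref{eq:kernel} is at least the integral of $e$ against a strictly positive function, and \eqref{eq:comparison} follows. If equality holds, then $e=0$ almost everywhere, and \eqref{eq:kernel} forces $D(0)=0$.
\end{proof}

\section{Horizontal sections and their variance}\label{sec:sections}

Let $\Sigma$ be a minimal surface of finite area spanning $\Omega_T$. By properness, finitely many sheets pass through each of its points. By analyticity, two of them either coincide near that point or meet there in a set of zero area. After identifying coincident sheets we may assume that the second alternative always occurs. Then $\abs\Sigma$ is the area of $M$ in the induced metric. Intrinsic computations take place on $M$, which we also denote by $\Sigma$.

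Let $T'<T$. By the monotonicity formula, a ball of radius $T-T'$ centred at a point of $\Sigma\cap\{\abs z\leq T'\}$ contains area at least $\pi(T-T')^2$. Since $\abs\Sigma<\infty$, the set $\Sigma\cap\{\abs z\leq T'\}$ is bounded, and hence compact. In particular no component is a horizontal plane. The harmonic function $z$ therefore has isolated critical points, and its critical values form a discrete subset of $(-T,T)$. For a regular value $t$ the section $\Sigma_t=\{z=t\}$ consists of finitely many closed immersed curves. Let $N(t)$ be their number and let
\[
 G=\{t\in(-T,T):\ t\text{ is a regular value and }N(t)=1\}.
\]
This is an open set.

By the divergence theorem, the vertical flux $\int_{\Sigma_t}\abs{\nabla z}\dd s$ does not depend on the regular value $t$. It is positive because $\Sigma\neq\emptyset$, so $N\geq1$. Inequality \eqref{eq:main} is invariant under dilations, and we choose the scale so that
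\begin{equation}\label{eq:flux}
 \int_{\Sigma_t}\abs{\nabla z}\dd s=2\pi.
\end{equation}
This is the flux of the catenoid $\abs X=\cosh z$. For a smooth function $f$ on $\Sigma$ write
\[
 \av f=\frac1{2\pi}\int_{\Sigma_t}f\abs{\nabla z}\dd s,\qquad
 \dot f=\frac{\nabla f\cdot\nabla z}{\abs{\nabla z}^2}.
\]
Apply the divergence theorem to $f\nabla z$ and to $\nabla f$ between two regular levels, and use the coarea formula. This shows that $\av f$ and $\av{\dot f}$ extend across the critical values as locally absolutely continuous functions of $t$, with
\begin{equation}\label{eq:derivatives}
 \av f'=\av{\dot f},\qquad \av{\dot f}'=\big\langle\abs{\nabla z}^{-2}\Delta f\big\rangle.
\end{equation}
The coarea formula also gives
\begin{equation}\label{eq:area}
 \abs\Sigma=2\pi\int_{-T}^Ta\dd t,\qquad a(t):=\big\langle\abs{\nabla z}^{-2}\big\rangle\geq1.
\end{equation}

\subsection*{The equation for the variance}

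The horizontal position $X$ is harmonic. Hence $\av X=X_0+Vt$ and $\av{\dot X}=V$ for some constant vectors $X_0,V\in\R^2$. Define
\[
 Y=X-X_0-Vz,\qquad \rho=1+\abs V^2,\qquad y=\frac{\av{\abs Y^2}}\rho,\qquad\alpha=\frac a\rho.
\]
The vector $(\dot X,1)=\nabla z/\abs{\nabla z}^2$ is orthogonal to $\Sigma_t$ and has length $\abs{\nabla z}^{-1}$. Therefore $\av{\abs{\dot X}^2}=a-1$ and
\begin{equation}\label{eq:kinetic}
 \av{\abs{\dot Y}^2}=a-1-\abs V^2=\rho(\alpha-1).
\end{equation}
The arclength derivative of $Y$ along $\Sigma_t$ is the unit tangent. Since $Y$ is harmonic,
\[
 \abs{\nabla z}^{-2}\Delta\abs Y^2=2\abs{\dot Y}^2+2\abs{\nabla z}^{-2}.
\]
Now \eqref{eq:derivatives} and \eqref{eq:kinetic} give $y'=2\av{Y\cdot\dot Y}/\rho$ and $y''=4\alpha-2$. In particular $y\in W^{2,1}(-T,T)$, by \eqref{eq:area}. Moreover,
\begin{equation}\label{eq:square}
 \alpha-1-by'+b^2y=\rho^{-1}\av{\abs{\dot Y-bY}^2}\geq0.
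\end{equation}
Thus \eqref{eq:system} holds, regardless of the topology of $\Sigma$.

\subsection*{Connected sections}

If $t\in G$, parametrize the single curve $\Sigma_t$ by $\sigma$, where $\mathrm d\sigma=\abs{\nabla z}\dd s$. By \eqref{eq:flux} the period is $2\pi$. Since $\av Y=0$ and $\abs{\partial_\sigma Y}=\abs{\nabla z}^{-1}$, Wirtinger's inequality gives $\av{\abs Y^2}\leq a$. In other words,
\begin{equation}\label{eq:wirtinger}
 y\leq\alpha\quad\text{on }G.
\end{equation}

\begin{proposition}\label{prop:area}
Assume \eqref{eq:flux}, and suppose that $G$ is thick. Then
\[
 \abs\Sigma\geq2\pi(T+\sinh T\cosh T).
\]
If equality holds, $\Sigma$ is a horizontal translate of $\{\abs X=\cosh z\}\cap\Omega_T$.
\end{proposition}

\begin{proof}
By \eqref{eq:area}, $\abs\Sigma=2\pi\rho\int\alpha\dd t$ with $\rho\geq1$. The inequality follows from \eqref{eq:wirtinger} and Lemma~\ref{lem:comparison}.

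In the case of equality, $V=0$, $e=0$ and $y(0)=1$. By \eqref{eq:square} and continuity, $\dot X=\dot Y=bY$ on every regular section. Hence $y'=2by$, and so $y=\cosh^2t$. For $t\in G\setminus\{0\}$ the vector $Y=\dot X/b$ is orthogonal to the connected curve $\Sigma_t$. Thus $\abs Y$ is constant on $\Sigma_t$, and its value is $\cosh t$. As $G$ is open and nonempty, an open piece of $\Sigma$ lies in the catenoid $\abs{X-X_0}=\cosh z$. By analyticity and properness, $\Sigma$ contains the whole part of this catenoid in $\Omega_T$. That part already accounts for all of the area, so there is nothing else in $\Sigma$.
\end{proof}

\section{Rigidity from the stability inequality}\label{sec:stable}

Let $A$ be the second fundamental form. We call $\Sigma$ \emph{stable} if
\begin{equation}\label{eq:stability}
 \int_\Sigma\abs A^2\phi^2\leq\int_\Sigma\abs{\nabla\phi}^2
\end{equation}
for all compactly supported Lipschitz functions $\phi$. We will test \eqref{eq:stability} with a function of the height and estimate the curvature on each level set. A similar device, with a Green's function in place of the height, is used in \cite{CL}.

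\begin{theorem}\label{thm:stable}
The conclusions of Theorem~\ref{thm:main} hold for stable surfaces.
\end{theorem}

\begin{proof}
Assume that $\abs\Sigma\leq2\pi\Lambda T^2$. We must show that $\Sigma$ is a horizontal translate of $\mathcal C_T$. Normalize the flux by \eqref{eq:flux}. It is enough to prove that $G$ is thick. Indeed, Proposition~\ref{prop:area} and \eqref{eq:Lambda} then give
\[
 \abs\Sigma\geq2\pi(T+\sinh T\cosh T)\geq2\pi\Lambda T^2\geq\abs\Sigma.
\]
Equality throughout means that $T=\beta$ and that $\Sigma$ is a horizontal translate of $\mathcal C_\beta$.

Evaluating the quotient in \eqref{eq:Lambda} at $6/5$, with $\sinh2.4<5.467$, shows that $\Lambda<2.732$. By \eqref{eq:area},
\begin{equation}\label{eq:budget}
 2T\leq\int_{-T}^Ta\dd t\leq\Lambda T^2,\qquad\text{and so}\qquad T\geq2/\Lambda>0.732.
\end{equation}

Let $\kappa\geq0$ be the curvature of a regular section as a plane curve. The horizontal part of the unit normal of $\Sigma$ has length $\abs{\nabla z}$. The normal curvature of $\Sigma$ in the direction of the section is therefore $\pm\kappa\abs{\nabla z}$. As $A$ is trace free, $\abs A^2\geq2\kappa^2\abs{\nabla z}^2$. By Fenchel's theorem, each of the $N$ closed curves has total curvature at least $2\pi$. Hence the Cauchy--Schwarz inequality gives
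\[
 \int_{\Sigma_t}\frac{\abs A^2}{\abs{\nabla z}}\dd s
 \geq2\int_{\Sigma_t}\kappa^2\abs{\nabla z}\dd s
 \geq\frac{2\big(\int_{\Sigma_t}\kappa\dd s\big)^2}{\int_{\Sigma_t}\abs{\nabla z}^{-1}\dd s}
 \geq\frac{4\pi N^2}a.
\]
Take $\phi=(1-z^2/T'^2)_+$ in \eqref{eq:stability}, use the coarea formula and \eqref{eq:flux}, and let $T'\uparrow T$. With $\psi(t)=1-t^2/T^2$ the result is
\[
 \int_{-T}^T\frac{N^2\psi^2}a\dd t\leq\frac12\int_{-T}^T\psi'^2\dd t=\frac4{3T}.
\]
A second application of the Cauchy--Schwarz inequality, together with \eqref{eq:budget}, gives
\[
 \int_{-T}^TN\psi\dd t\leq\Big(\frac43\Lambda T\Big)^{1/2}<1.91\sqrt T.
\]
We have $\int_{-T}^T\psi\dd t=4T/3$, and $N\geq2$ almost everywhere outside $G$. Consequently
\begin{equation}\label{eq:bad}
 \int_{(-T,T)\setminus G}\psi\dd t\leq\delta(T):=1.91\sqrt T-\frac43T.
\end{equation}
We deduce thickness from \eqref{eq:bad} in two ranges of $T$. The constant $c=c(T)$ is increasing, and $c(9/8)<0.64$ because $\tanh2.25>0.97$.

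Suppose first that $T\leq9/8$. Let $W_0(t)=1-t^2-0.64\abs t$ for $\abs t\leq0.7$, and $W_0=0$ elsewhere. Then $W_0\geq0$ and
\[
 \int_{-T}^TW_0\dd t=2\Big(0.7-\frac{0.343}3-0.1568\Big)>0.857.
\]
Since $\tanh\abs t\leq\abs t$ and $c<0.64$, the function $W_0$ does not exceed the integrand in \eqref{eq:thick1}. Also $W_0\leq\psi$, because \eqref{eq:budget} gives $\abs t(T^{-2}-1)\leq0.7\cdot0.867<0.64$ for $\abs t\leq0.7$. By \eqref{eq:bad}, the left-hand side of \eqref{eq:thick1} is therefore larger than $0.857-\delta(T)$. On the other hand,
\[
 \delta(T)+\frac c2=h(T)-\frac14\tanh2T,\qquad h(T):=1.91\sqrt T-\frac56T.
\]
The function $h$ increases on $(0,9/8]$, with $h(1)<1.077$ and $h(9/8)<1.089$. Furthermore $\tanh1.464>0.896$ and $\tanh2>0.96$. Thus $\delta+c/2<0.853$ for $0.732<T\leq1$, and $\delta+c/2<0.849$ for $1\leq T\leq9/8$. This proves \eqref{eq:thick1}.

Suppose now that $T\geq9/8$. Let $W_1(t)=1-t^2+t^4/5$ for $\abs t\leq1$, and $W_1=0$ elsewhere. On $[0,1]$ one has
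\[
 \tanh t\leq t-\frac{t^3}3+\frac{2t^5}{15}\leq t-\frac{t^3}5,
\]
so $W_1$ does not exceed the integrand in \eqref{eq:thick2}. Also $W_1\leq\psi$, since $1-T^{-2}\geq17/81>1/5$. As $\int_0^1W_1\dd t=53/75>0.706$, both integrals in \eqref{eq:thick2} are larger than $0.706-\delta(T)$. In this range the derivative of $\delta+c/4$ is at most $0.955-4/3+1/4<0$. Hence
\[
 \delta(T)+\frac c4<\delta(9/8)+0.16<0.686,
\]
and \eqref{eq:thick2} holds. So $G$ is thick in both ranges.
\end{proof}

\section{Relaxed problem and general surfaces}\label{sec:relaxed}

We remove the stability assumption by minimizing perimeter outside $\Sigma$. The use of a minimal surface as a barrier is classical \cite{MY}, and our construction is a version, relative to the slab, of the minimizing hull in \cite{HI}. We give the details because $\Sigma$ may have tangential self-intersections.

Write $\Omega=\Omega_T$. Let $P(E;B)$ be the perimeter of a set $E$ in an open set $B$, and put $P(E)=P(E;\Omega)$. The boundary of a set of finite perimeter is understood to be the support of its perimeter measure. Besides basic properties of perimeter \cite{AFP}, we need the interior regularity theorem \cite{Giusti}: if a set minimizes perimeter under compact perturbations in an open set $B\subset\R^3$, then its boundary in $B$ is a smooth embedded minimal surface.

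Let $\Sigma$ be a minimal surface of finite area spanning $\Omega$. Its intersections with the closed slabs $\{\abs z\leq T'\}$, $T'<T$, are compact. Hence a single component $O$ of $\Omega\setminus\Sigma$ contains all sufficiently distant points of each of these slabs. The set $U=\Omega\setminus O$ has bounded horizontal sections. Its topological boundary in $\Omega$ lies in $\Sigma$, so
\begin{equation}\label{eq:PU}
 P(U)\leq\abs\Sigma.
\end{equation}
Call a point of $\Sigma$ \emph{simple} if only one sheet passes through it. The other points form a relatively closed set of zero area. We will use the following fact:
\begin{equation}\label{eq:parity}
 \text{near a simple point, $O$ occupies at most one side of $\Sigma$.}
\end{equation}
Otherwise, since $O$ is connected, some loop in $\Omega$ would cross $\Sigma$ exactly once, transversally. But the loop is contractible, so its intersection number modulo two with a proper immersion is zero. In particular, \eqref{eq:parity} shows that $U$ has positive volume.

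\begin{proposition}\label{prop:hull}
The set $U$ has finite volume, and $P(E)$ attains its minimum among the sets $E$ of finite volume with $U\subset E\subset\Omega$. The boundary in $\Omega$ of any minimizer is a stable embedded minimal surface spanning $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $P(E)<\infty$ and that almost all horizontal sections $E_t$ have finite area. The integral over $t$ of the perimeters of the $E_t$ is at most $P(E)$. By the planar isoperimetric inequality, $E_t$ has area at most $P(E)^2/(16\pi T^2)$ for a set of $t$ of positive measure. The areas of almost any two sections differ by at most $P(E)$. Thus the volume of $E$ is bounded in terms of $P(E)$ and $T$. This applies to $U$ and to a minimizing sequence. Local compactness, lower semicontinuity of perimeter and Fatou's lemma now give a minimizer.

Let $E$ be any minimizer, and put $C=\Omega\setminus E\subset O$. Fix $x\in\Omega$ and a small ball $B\Subset\Omega$ centred at $x$. In $B$ the surface $\Sigma$ is the union of $k\geq0$ sheets $\Sigma^1,\dots,\Sigma^k$ through $x$, each a minimal graph over its tangent plane at $x$. Minimal graphs are calibrated, so the two sides $H_j^\pm\subset B$ of $\Sigma^j$ minimize perimeter in $B$. For $\epsilon\in\{+,-\}^k$ put
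\[
 H_\epsilon=B\cap H_1^{\epsilon_1}\cap\dots\cap H_k^{\epsilon_k},\qquad C_\epsilon=C\cap H_\epsilon.
\]
Consider a point of $B$ which is either simple or not on $\Sigma$. Near it, $O$ lies in a single $H_\epsilon$, by \eqref{eq:parity}, and each $H_\epsilon$ is either contained in $O$ or disjoint from it. The remaining points have zero area and carry no perimeter. Hence, for sets $S$ of finite perimeter in $B$,
\begin{align}
 P(S;B)&=\sum_\epsilon P(S\cap H_\epsilon;B)&&\text{if }S\subset O,\label{eq:additive}\\
 P(S\cap O;B)&\leq P(S;B)&&\text{if }S\subset H_\epsilon.\label{eq:discard}
\end{align}

We claim that each $C_\epsilon$ minimizes perimeter in $B$. Let $S$ be a compact perturbation of $C_\epsilon$, and let $H=H_j^{\epsilon_j}$. Then $S\cup H$ is a compact perturbation of $H$, so $P(S\cup H;B)\geq P(H;B)$. The inequality
\[
 P(S\cap H;B)+P(S\cup H;B)\leq P(S;B)+P(H;B)
\]
therefore gives $P(S\cap H;B)\leq P(S;B)$. Repeat this for $j=1,\dots,k$ and apply \eqref{eq:discard}. We find that $S'=S\cap H_\epsilon\cap O$ is a compact perturbation of $C_\epsilon$ with $P(S';B)\leq P(S;B)$. Replacing $C_\epsilon$ by $S'$ in $C$ produces an admissible competitor for $E$. By \eqref{eq:additive}, $P(C_\epsilon;B)\leq P(S';B)$, which proves the claim.

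Each $\partial C_\epsilon$ is thus a smooth embedded minimal surface in $B$. If $k=0$, the same is true of $\partial C$. Let $k\geq1$. If $x\notin\partial C_\epsilon$, then $C_\epsilon$ is null near $x$. If $x\in\partial C_\epsilon$, then $\partial C_\epsilon$ touches $\Sigma^1$ at $x$ from one side. By the strong maximum principle, $C_\epsilon$ then coincides near $x$ with that side of $\Sigma^1$, up to a null set. The sets $C_\epsilon$ are disjoint subsets of $O$, so by \eqref{eq:parity} this happens for at most one $\epsilon$.

We have shown that $\Sigma'=\partial E\cap\Omega$ is a smooth, properly embedded, two-sided minimal surface, with $\abs{\Sigma'}=P(E)$. It is nonempty because $E$ has positive finite volume. A compactly supported normal variation with outward speed $\phi\geq0$ enlarges $E$, and so cannot decrease area. Its first variation vanishes, and its second variation gives \eqref{eq:stability} for $\phi\geq0$. Both sides of \eqref{eq:stability} are unchanged when $\phi$ is replaced by $\abs\phi$. Hence $\Sigma'$ is stable.
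\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\abs\Sigma<\infty$. Let $E$ be a minimizer in Proposition~\ref{prop:hull}. By \eqref{eq:PU} and Theorem~\ref{thm:stable},
\[
 \abs\Sigma\geq P(U)\geq P(E)=\abs{\partial E\cap\Omega}\geq2\pi\Lambda T^2.
\]
If equality holds, then $U$ is itself a minimizer, and we may take $E=U$. Theorem~\ref{thm:stable} shows that $\Sigma'=\partial U\cap\Omega\subset\Sigma$ is a horizontal translate of $\mathcal C_T$. The set $\Sigma\setminus\Sigma'$ is relatively open in $\Sigma$ and has zero area, so it is empty. Conversely, every horizontal translate of $\mathcal C_T$ has area $2\pi\Lambda T^2$.
\end{proof}

Since the theorem requires nothing at the boundary planes, it can be applied to a slab that merely separates two parts of a boundary.

\begin{corollary}\label{cor:distance}
Let $\Sigma\subset\R^3$ be a compact connected immersed minimal surface whose boundary is the union of two nonempty sets. If their convex hulls are at distance $d>0$, then
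\[
 \abs\Sigma\geq\frac\pi4\sinh(2\beta)\,d^2=4.290\ldots\,d^2.
\]
The constant is attained by the closure of $\mathcal C_{d/2}$.
\end{corollary}

\begin{proof}
Take a shortest segment between the two convex hulls. The planes orthogonal to it at its endpoints bound an open slab of width $d$, which separates the hulls and contains no point of $\partial\Sigma$. Being connected, $\Sigma$ meets this slab, and its part inside the slab is properly immersed. Apply Theorem~\ref{thm:main} with $T=d/2$. The boundary circles of $\mathcal C_{d/2}$ are coaxial and at distance $d$, which gives the last assertion.
\end{proof}

\end{document}
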